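\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Dic}{\mathsf{Dic}}
\newcommand{\ret}{\mathtt{ret}}
\newcommand{\ask}{\mathtt{ask}}
\newcommand{\cp}{\mathtt{copy}}
\newcommand{\lft}{\mathtt{left}}
\newcommand{\rgt}{\mathtt{right}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\unfold}{\mathrm{unfold}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bind}{\mathbin{\triangleright}}
\newcommand{\bang}{{!}}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}

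\begin{document}

\title[Continuous Functions of All Orders]{Representing Continuous Functions of
All Orders over Fixed Points of Indexed Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define backtracking transducers between greatest fixed points of indexed
containers. They are evaluated and composed in type theory, using neither
equality nor induction-recursion. Classically, they represent exactly the
continuous functions, whatever the size of the containers. Transducers inhabit a
greatest fixed point themselves, and the representation stays exact when it is
iterated. At every type built from arbitrary containers and winning conditions
by sums, products and function spaces, the represented objects are those of the
category of compactly generated spaces. This extends the representation of the
Kleene--Kreisel functionals to base types of any cardinality.
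\end{abstract}

\maketitle

\section*{Introduction}

We prove a representation theorem for continuous functions of every order over
fixed points of indexed containers (Theorems~\ref{thm:main}
and~\ref{thm:first}). The representatives are transducers that can backtrack in
their input. There is no finiteness or countability hypothesis, and a function
has a representative if and only if it is continuous.

Continuous functions on streams were represented by Hancock, Pattinson and
Ghani~\cite{HPG}, who went on to treat containers~\cite{GHP}.
Hyvernat~\cite{Hyv} extended their work to indexed containers. His ``layered
simulations'' read and write a tree one complete layer at a time, and his main
theorems say that they can be evaluated and composed. With infinite branching,
however, a layer is an infinite amount of information. Layered simulations then
miss some functions that are continuous for the natural topology of finite
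subtrees, and they include some that are not~\cite[Section~1.3]{Hyv}. Three
things are left undone in that paper: describing backtracking without equality,
proving completeness (it is sketched, for the topology of layers), and iterating
the construction to reach higher orders. Garner~\cite{Gar} has since given an
extensional description of stream functions. Yoshida~\cite{Yos} carried it over
to trees, for functions that explore a single branch, and pointed to
backtracking as a possible way of reaching the others. Ahman and Bauer~\cite{AB}
study tree representations of second-order functionals on dependent products.

Our results are the following.
\begin{enumerate}
\item Backtracking simulations can be evaluated and composed in type theory
  without equality. Composition is correct up to bisimilarity
  (Theorem~\ref{thm:comp}). The proof does not need the assumption, made
  in~\cite{Hyv}, that definable functions preserve bisimilarity.
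\item They represent exactly the naturally continuous functions between greatest
  fixed points of arbitrary indexed containers (Theorem~\ref{thm:first}).
\item The construction iterates. Start from the winning strategies of arbitrary
  games, which include least, greatest and nested fixed points. Close under
  sums, products and function spaces. At each resulting type, transducers
  represent exactly the continuous functionals, in the sense of compactly
  generated spaces (Theorem~\ref{thm:main}).
\end{enumerate}
The last two results are classical, and Section~\ref{sec:limits} shows that
(2) is in fact equivalent to the axiom of choice. That section also gives a
constructive form of completeness, in terms of moduli.

The main result is (3), and two earlier theorems come closest to it. For
countable games and finite types, it is a form of the classical description of
the Kleene--Kreisel functionals and of admissibly represented
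spaces~\cite{LN,Sch,ELS}. There, one can enumerate all the questions about the
input and wait until the result is determined. Without countability, van
Oosten~\cite[Section~1]{vO} proved that every continuous function $A^A\to A$ is
computed by a well-founded decision tree. This is the case of~(2) in which the
input trees have depth one and the codomain is discrete. His proof amalgamates
finite pieces of two inputs into a single input. At higher types, the legitimate
inputs are only those transducers that are total and extensional, so this
argument is no longer available. Its conclusion is even false for closed
subspaces of $\N^{\omega_1}$ (Proposition~\ref{prop:closed}). We use a different
method: the transducer builds a countable approximation of the \emph{type} of
its input while it reads that input (Lemma~\ref{lem:key}).

We work in type theory in Sections~\ref{sec:tt}, \ref{sub:copy}, \ref{sub:comp}
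and~\ref{sub:moduli}. Elsewhere, unless stated otherwise, we work in ZFC and
interpret types as sets.

\section{Preliminaries I. Strategies in Point Set Topology}

\subsection{Games and the Natural Topology}

An \emph{indexed container} $w$ over a set $I$ of states has a set $A(i)$ of
actions for each $i\in I$, a set $D(i,a)$ of responses for each $a\in A(i)$, and
a next state $i[a/d]$ for each $d\in D(i,a)$. Any of these sets may be empty. A
\emph{game} $u=(w,i)$ is a container with an initial state.

A \emph{position} of $u$ is a legal sequence $h=a_1d_1\cdots a_nd_n$ starting
from $i$, and a \emph{play} is an infinite legal sequence. A \emph{question}
$q=ha$ is a position followed by an action. A \emph{subtree} is a nonempty set
$p$ of positions, closed under prefixes, that contains at most one position $qd$
for each question $q$. If it contains one, we say that $p$ \emph{answers} $q$. A
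\emph{strategy} is a subtree $x$ that answers every question $ha$ with $h\in x$.
Its \emph{residual} at $h\in x$ is $\{g\mid hg\in x\}$.

We write $|u|$ for the set of strategies. The family $i\mapsto|(w,i)|$ is the
final coalgebra of
\[
  X\ \mapsto\ \Big(i\mapsto \prod_{a\in A(i)}\ \sum_{d\in D(i,a)} X(i[a/d])\Big),
\]
and is written $\nu_{w^\bot}$ in~\cite{Hyv}. Put $x(q)=d$ if $qd\in x$, and
$x(q)=\bot$ if $x$ does not answer $q$. The \emph{natural topology} on $|u|$ has
the sets $\{x\mid p\subseteq x\}$, for $p$ finite, as a base.

A subtree $p$ \emph{decides} $q$ if it answers $q$, or if it answers a proper
prefix of $q$ by a response different from the one occurring in $q$. In that
case $x(q)$ is the same for all $x\supseteq p$. Otherwise $q$ has a unique
prefix $ha$, possibly $q$ itself, such that $h\in p$ and $p$ does not answer
$ha$. Every strategy has a finite subtree that decides $q$. The natural topology
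is therefore the coarsest one making all the maps $x\mapsto x(q)$ continuous,
with discrete codomains.

\begin{defi}
A \emph{winning condition} on $u$ is an arbitrary set $W$ of plays. We write
$|u|_W$ for the subspace of strategies all of whose infinite branches lie in
$W$.
\end{defi}

\subsubsection*{Examples}
\begin{enumerate}
\item Taking $W=\emptyset$ gives the least fixed point. Parity conditions give
  nested least and greatest fixed points~\cite{San}.
\item Trees with labels in $A$ and branching given by $D$, that is, the elements
  of $\nu_w(i)$, are the strategies of another game. It opens with a dummy
  action answered by some $a\in A(i)$, and from then on the roles of actions
  and responses are exchanged.
\item The ``wild'' topology of~\cite{Hyv} is the natural topology of the game
  that has one action in each state and the possible next layers as responses.
\item The game $\prod_{j\in J}u_j$ opens with a pair $(j,a)$, where $a$ is an
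  initial action of $u_j$, and continues in $u_j$. The game $\sum_{j\in J}u_j$
  opens with a dummy action, answered by some $j$, and continues with $u_j$.
  Their spaces of strategies are $\prod_j|u_j|$ and $\sum_j|u_j|$. In this way
  we regard discrete sets and their products as spaces of strategies.
\end{enumerate}

\subsection{Sequential Functions}

The next notion is that of~\cite{vO}, transposed to games. A \emph{procedure} on
$u$ with values in a set $E$ is a partial function that sends a finite sequence
of answers either to a question of $u$ or to a result in $E$. To run it on
$x\in|u|$, start from the empty sequence and append $x(q)$ whenever $q$ is
asked.

\begin{defi}
Let $S\subseteq|u|$. A function $g:S\to E$ is \emph{sequential} if some
procedure halts on every $x\in S$ with result $g(x)$. A function $f:S\to|v|$ is
\emph{sequential} if $x\mapsto f(x)(q)$ is sequential for every question $q$
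of~$v$.
\end{defi}

\begin{lem}\label{lem:seq}
Sequential functions are continuous. They include constants, projections and
coproduct injections. They are closed under composition, tupling, and definition
by cases on the value of a sequential function into a discrete set.
\end{lem}
\begin{proof}
A halting run asks finitely many questions, which gives continuity. For
composition, answer each question of the outer procedure by running the
corresponding inner one. For a definition by cases, compute the case first. The
rest is immediate.
\end{proof}

\subsection{Compactly Generated Spaces}

By a \emph{Stone space} we mean a closed subspace $K$ of some $2^J$. A
\emph{probe} of a space $X$ is a continuous map from a Stone space to $X$. For
instance, a convergent sequence together with its limit is a probe. If $X$ is
Hausdorff, let $kX$ be $X$ with the final topology of its probes. It has the
same probes as $X$, and $X$ is \emph{compactly generated} if $kX=X$. This is the
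usual notion, since every compact Hausdorff space is a quotient of a Stone
space.

A function on a compactly generated space is continuous iff it sends probes to
probes. We use Steenrod's theorem~\cite{Ste} that compactly generated Hausdorff
spaces form a cartesian closed category with all sums and products. Products and
exponentials are obtained by applying $k$ to the product topology and to the
compact-open topology. In particular, $E^K$ is discrete when $E$ is discrete and
$K$ is a Stone space. Products and exponentials of compactly generated spaces
will always be taken in this category. Subsets of $|u|$ keep their natural
topology unless we write $k$.

\section{Preliminaries II. Simulations in Type Theory}\label{sec:tt}

We use intensional Martin-L\"of type theory with a universe $\Set$, inductive
families of well-founded trees, and weakly terminal coalgebras for indexed
containers. The identity type $\equiv$ is used to state and prove properties of
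the constructions. We assume neither function extensionality nor uniqueness of
identity proofs. The material of this section is essentially that
of~\cite{HH,Hyv}. The operation $\odot$ below is also Garner's tensor of a
residual comodel with a comodel~\cite{Gar}.

\subsection{Machines}

A \emph{machine} for $w$ is a family $C:I\to\Set$ with an operation
\[
  \step(x,a)\ :\ (\Sigma\,d:D(i,a))\ C(i[a/d])
  \qquad\text{for } x:C(i),\ a:A(i).
\]
A \emph{morphism} $h:C\to C'$ is a family of maps such that
$\step(h\,x,a)\equiv\tup{d,h\,x'}$, where $\tup{d,x'}=\step(x,a)$. Morphisms
compose. The rules for coinductive types make $\nu_{w^\bot}$ a machine, and give
a morphism $\unfold:C\to\nu_{w^\bot}$ for every machine $C$.

Two elements $T,T'$ of $\nu_{w^\bot}(i)$ are \emph{bisimilar}, written
$T\approx T'$, if $T\equiv h\,x$ and $T'\equiv h'\,x$ for some machine $C$, some
$x:C(i)$ and two morphisms $h,h':C\to\nu_{w^\bot}$. This is the usual definition
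by spans, with the equations stated one action at a time. In the set model it is
equality.

\subsection{General Simulations}

For $X:I\to\Set$, the family $w^*X$ of well-founded trees has two constructors:
\[
  \frac{y:X(i)}{\ret\,y:w^*X(i)}
  \qquad\qquad
  \frac{a:A(i)\qquad k:(\Pi\,d:D(i,a))\ w^*X(i[a/d])}{\ask(a,k):w^*X(i)}\,.
\]
We write $t\bind g$ for the tree obtained by replacing each leaf $\ret\,y$ of
$t$ by the tree $g\,y$. A tree $t:w^*X(i)$ can be run against $x:C(i)$, with a
result in $(\Sigma\,i')\,X(i')\times C(i')$:
\[
  \run(\ret\,y,x)=\tup{i,y,x},\qquad
  \run(\ask(a,k),x)=\run(k\,d,x'),
\]
where $\tup{d,x'}=\step(x,a)$.

A \emph{general simulation} $R:w_1^*\multimap w_2$ is a family $R(i,j)$ of types
together with, for $r:R(i,j)$ and $b:A_2(j)$, a tree
\[
  \rho_R\,r\,b\ :\ w_1^*\big(\lambda i'.\,(\Sigma\,e:D_2(j,b))\,R(i',j[b/e])\big)(i).
\]
It turns a machine $C$ for $w_1$ into a machine $R\odot C$ for $w_2$, where
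\[
  (R\odot C)(j)=(\Sigma\,i)\,R(i,j)\times C(i),\qquad
  \step(\tup{i,r,x},b)=\tup{e,\tup{i',r',x'}}
\]
and $\tup{i',\tup{e,r'},x'}=\run(\rho_R\,r\,b,x)$.

A simulation also translates trees over $w_2$ into trees over $w_1$:
\[
  \bar\rho_R\,r\,(\ret\,y)=\ret\tup{j,r,y},\qquad
  \bar\rho_R\,r\,(\ask(b,k))=
    \rho_R\,r\,b\bind\lambda\tup{e,r'}.\,\bar\rho_R\,r'\,(k\,e).
\]
Its composite with $S:w_2^*\multimap w_3$ is
$(S\bullet R)(i,l)=(\Sigma\,j)\,R(i,j)\times S(j,l)$. The tree for $\tup{j,r,s}$
and an action $c$ is $\bar\rho_R\,r\,(\rho_S\,s\,c)$, with each leaf
$\tup{j',r',\tup{e,s'}}$ rewritten as $\tup{e,\tup{j',r',s'}}$.

\begin{lem}\label{lem:odot}
The following maps are morphisms:
\begin{enumerate}
\item $R\odot h:R\odot C\to R\odot C'$, given by
  $\tup{i,r,x}\mapsto\tup{i,r,h\,x}$, for any morphism $h:C\to C'$;
\item $\alpha:(S\bullet R)\odot C\to S\odot(R\odot C)$, given by
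  $\tup{i,\tup{j,r,s},x}\mapsto\tup{j,s,\tup{i,r,x}}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tup{i',y,x'}=\run(t,x)$. Induction on $t$ gives
\[
  \run(t,h\,x)\equiv\tup{i',y,h\,x'},\qquad
  \run(t\bind g,x)\equiv\run(g\,y,x').
\]
The first equation proves~(1). Next let $t$ be a tree over $w_2$, and let
$\tup{j',y,\tup{i',r',x'}}$ be the result of running it against $\tup{i,r,x}$ in
$R\odot C$. By induction on $t$, using the second equation at each $\ask$,
\[
  \run(\bar\rho_R\,r\,t,x)\equiv\tup{i',\tup{j',r',y},x'}.
\]
Taking $t=\rho_S\,s\,c$ and rewriting the leaves proves~(2).
\end{proof}

\section{Backtracking and Evaluation}

\subsection{Copying}\label{sub:copy}

A transducer that goes back to a node by naming it must know that the name is
valid, and this leads to equations between states. We let it copy its input
instead, and keep one copy for later. Splitting a game in this way is the idea
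behind Japaridze's branching recurrence~\cite{Jap}. Related devices are the
exponential of sequential algorithms~\cite{BC,Cur} and localization
in~\cite{HH}.

\begin{defi}
The states of the container $\bang w$ are the finite binary trees
$\Gamma::=\underline i\mid\Gamma_1\otimes\Gamma_2$ with $i:I$. Its actions are
defined by recursion on the state.
\begin{itemize}
\item Every state $\Gamma$ has an action $\cp$. It has a single response $\star$
  and leads to $\Gamma\otimes\Gamma$.
\item The state $\underline i$ also has the actions $a:A(i)$. The responses are
  the $d:D(i,a)$, and the next state is $\underline{i[a/d]}$.
\item The state $\Gamma_1\otimes\Gamma_2$ also has an action $\lft\,c$ for each
  action $c$ of $\Gamma_1$. The responses are those of $c$, and the next state
  is $\Gamma_1[c/d]\otimes\Gamma_2$. The actions $\rgt\,c$ are symmetric.
\end{itemize}
A \emph{backtracking simulation} from $w_1$ to $w_2$ is a general simulation
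$(\bang w_1)^*\multimap w_2$.
\end{defi}

A machine $C$ for $w$ gives a machine $\bang C$ for $\bang w$, with
\[
  \bang C(\underline i)=C(i),\qquad
  \bang C(\Gamma_1\otimes\Gamma_2)=\bang C(\Gamma_1)\times\bang C(\Gamma_2).
\]
We put $\step(x,\cp)=\tup{\star,\tup{x,x}}$, and the other actions are performed
in the component they designate. A morphism $h$ acts componentwise, and the
resulting map $\bang h$ is a morphism by induction on the state.

Write $\nu_n$ for $\nu_{w_n^\bot}$. For a backtracking simulation $R$ and
$r:R(\underline i,j)$, we define
\[
  \eval_R\,r:\nu_1(i)\to\nu_2(j),\qquad
  \eval_R\,r\,T=\unfold\tup{\underline i,r,T},
\]
where $\unfold$ is that of the machine $R\odot\bang\nu_1$.

\subsection{Composition of Backtracking Simulations}\label{sub:comp}

When the second of two transducers copies its input, the first must be copied
along with everything it holds. So, given $R:(\bang w_1)^*\multimap w_2$, we
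define $R^\dagger:(\bang w_1)^*\multimap\bang w_2$ by recursion on the second
state:
\begin{align*}
  R^\dagger(\Gamma,\underline j)&=R(\Gamma,j),\\
  R^\dagger(\Gamma_1\otimes\Gamma_2,\Delta_1\otimes\Delta_2)
    &=R^\dagger(\Gamma_1,\Delta_1)\times R^\dagger(\Gamma_2,\Delta_2),\\
  R^\dagger(\underline i,\Delta_1\otimes\Delta_2)&=\mathbf 0.
\end{align*}
Its trees are defined by the same recursion.
\begin{itemize}
\item For $r$ and $\cp$, take
  $\ask(\cp,\lambda\star.\,\ret\tup{\star,\tup{r,r}})$.
\item For $r:R^\dagger(\Gamma,\underline j)$ and $b:A_2(j)$, take
  $\rho_R\,r\,b$.
\item For $\tup{r_1,r_2}$ and $\lft\,c$, take the tree for $r_1$ and $c$, prefix
  all its actions with $\lft$, and replace each leaf $\tup{e,r_1'}$ by
  $\tup{e,\tup{r_1',r_2}}$. The case $\rgt\,c$ is symmetric.
\end{itemize}

\begin{lem}\label{lem:kappa}
For every machine $C$ for $w_1$, there is a morphism
$\kappa:R^\dagger\odot\bang C\to\bang(R\odot\bang C)$ that is the identity at
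the states $\underline j$.
\end{lem}
\begin{proof}
At a state $\Delta_1\otimes\Delta_2$, put
\[
  \kappa\tup{\Gamma_1\otimes\Gamma_2,\tup{r_1,r_2},\tup{x_1,x_2}}
  =\big\langle\kappa\tup{\Gamma_1,r_1,x_1},\ \kappa\tup{\Gamma_2,r_2,x_2}\big\rangle.
\]
We check the morphism equation by induction on the state. Under $\cp$, the
element $z=\tup{\Gamma,r,x}$ steps to
$\tup{\Gamma\otimes\Gamma,\tup{r,r},\tup{x,x}}$. The image of this is
$\tup{\kappa z,\kappa z}$, as required. Under an action $b$ at $\underline j$,
the two machines have the same definition. Under $\lft\,c$, an induction on
trees shows that running the prefixed tree against $\tup{x_1,x_2}$ amounts to
running the original tree against $x_1$, while $\Gamma_2$, $r_2$ and $x_2$ stay
unchanged. The induction hypothesis at $\Delta_1$ then applies. The case
$\rgt\,c$ is symmetric.
\end{proof}

\begin{thm}\label{thm:comp}
Let $R$ and $S$ be backtracking simulations from $w_1$ to $w_2$ and from $w_2$
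to $w_3$. Then $Q=S\bullet R^\dagger$ is a backtracking simulation from $w_1$ to
$w_3$. For all $r:R(\underline i,j)$, $s:S(\underline j,l)$ and $T\approx T'$ in
$\nu_1(i)$,
\[
  \eval_{Q}\,\tup{\underline j,r,s}\,T\ \approx\ \eval_S\,s\,(\eval_R\,r\,T').
\]
\end{thm}
\begin{proof}
Lemmas~\ref{lem:odot} and~\ref{lem:kappa} give a morphism
\[
  \beta:\ Q\odot\bang\nu_1
  \xrightarrow{\ \alpha\ }S\odot(R^\dagger\odot\bang\nu_1)
  \xrightarrow{S\odot\kappa}S\odot\bang(R\odot\bang\nu_1)
  \xrightarrow{S\odot\bang\unfold}S\odot\bang\nu_2 .
\]
It sends $\tup{\underline i,\tup{\underline j,r,s},T'}$ to
$\tup{\underline j,s,\eval_R\,r\,T'}$. Let $C,h,h',x$ witness $T\approx T'$. The
two sides of the claim are the images of
$\tup{\underline i,\tup{\underline j,r,s},x}$ under the morphisms
$\unfold\circ(Q\odot\bang h)$ and $\unfold\circ\beta\circ(Q\odot\bang h')$.
\end{proof}

\subsection{Transducers as Strategies}

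A function of higher order has to read a transducer one move at a time. Let
$u=(w_1,i_0)$ and $v=(w_2,j_0)$.

\begin{defi}
The game $u\Rightarrow v$ has two kinds of states. Below, $\Gamma$ is a state of
$\bang w_1$ with an action $c$, and $j$ is a state of $w_2$ with an action $b$.
\begin{itemize}
\item In the state $\mathtt{idle}(\Gamma,j)$, an action is some $b\in A_2(j)$.
  We then put $\Gamma'=\Gamma$.
\item In the state $\mathtt{wait}(\Gamma,j,b,c)$, an action is a response $d$ to
  $c$. We then put $\Gamma'=\Gamma[c/d]$.
\end{itemize}
In both cases there are two kinds of responses. An \emph{output}
$e\in D_2(j,b)$ leads to $\mathtt{idle}(\Gamma',j[b/e])$. An action $c'$ of
$\Gamma'$ leads to $\mathtt{wait}(\Gamma',j,b,c')$. The initial state is
$\mathtt{idle}(\underline{i_0},j_0)$. A \emph{transducer} is an element of
$|u\Rightarrow v|$.
\end{defi}

This container, too, is definable in type theory without equality. We now return
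to sets.

To apply a transducer $\phi$ to $x\in|u|$, start the machine $\bang\nu_1$ at
$x$. When an action $b$ of $v$ arrives, pass it to $\phi$. As long as $\phi$
responds with actions of $\bang w_1$, perform them on the machine and pass the
responses back to $\phi$. When $\phi$ gives an output, that output is the
response to $b$. If all these exchanges end, for every sequence of actions $b$,
they define a strategy $\phi\cdot x\in|v|$. Otherwise $\phi\cdot x$ is
undefined.

The next lemma is the counterpart, for games, of the basic properties of van
Oosten's combinatory algebra~\cite[Section~2]{vO}.

\begin{lem}\label{lem:smn}\leavevmode
\begin{enumerate}
\item The map $(\phi,x)\mapsto\phi\cdot x$ is sequential on its domain. Every
  map $\eval_R\,r$ is sequential.
\item Let $S\subseteq|t|\times|u|$ and let $f:S\to|v|$ be sequential. There is a
  sequential $\widehat f:|t|\to|u\Rightarrow v|$ such that
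  $\widehat f(z)\cdot x=f(z,x)$ for all $(z,x)\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) To answer $b_1e_1\cdots b_n$, replay the exchanges for $b_1,\dots,b_n$.
Return $\bot$ if an output differs from the corresponding $e_l$, and the last
output otherwise. Each leaf of the current state holds the residual of $x$ at a
known position. So each move costs one question to $\phi$ and at most one to
$x$. The same replay works for $\eval_R\,r$.

(2) For each question $q$ of $v$, fix a procedure $\pi_q$ for $f(-)(q)$. The
transducer $\widehat f(z)$ always keeps an untouched copy of its input. If its
output so far is the position $h$ and it receives $b$, it runs $\pi_{hb}$ as
follows.
\begin{itemize}
\item For a question $a_1d_1\cdots a_n$ about the second argument, it copies the
  untouched input and plays $a_1,a_2,\dots$ in the new copy. The answer is
  $\bot$ as soon as a response differs from the corresponding $d_l$. Otherwise
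  it is the response to $a_n$.
\item For a question $q$ about the first argument, the answer is $z(q)$. The
  transducer then performs one useless $\cp$.
\item If $\pi_{hb}$ returns a response to $b$, this is the output. If it returns
  $\bot$ or is undefined, the transducer performs $\cp$ forever.
\end{itemize}
Each move is determined after at most one new question to $z$. Hence
$\widehat f(z)$ is a strategy for every $z$. Its value at a question containing
$n$ actions is found by a replay that asks at most $n$ questions to $z$, so
$\widehat f$ is sequential. If $(z,x)\in S$, induction on $h$ shows that
$h\in f(z,x)$ and that the next output is $f(z,x)(hb)$.
\end{proof}

\subsection{Well-Founded Transducers}

The trees of a simulation must be well-founded along all responses, including
those that no strategy gives. For total functions this can be arranged. Call a
state $i$ of $w$ \emph{live} if $|(w,i)|\neq\emptyset$. Call a subtree
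\emph{live} if all its positions end in live states.

\begin{lem}\label{lem:live}
Every live subtree is contained in a strategy. If $i$ is not live, there is a
tree without $\ret$ leaves in $w^*\emptyset(i)$.
\end{lem}
\begin{proof}
For each position $h$ of the subtree, choose a strategy from the last state of
$h$, and follow it at and after each unanswered question $ha$. This proves the
first claim.

Let $L$ be the set of states $i$ such that $w^*\emptyset(i)$ is empty. If
$i\in L$ and $a\in A(i)$, then $i[a/d]\in L$ for some $d$. Indeed, we could
otherwise choose a tree for each $d$ and apply $\ask$. Choosing such a $d$ for
each $i$ and $a$ makes $L$ a machine, so all its states are live.
\end{proof}

\begin{prop}\label{prop:wf}
Every sequential function $f:|u|\to|v|$ is of the form $\eval_R\,r$ for a
backtracking simulation $R$.
\end{prop}
\begin{proof}
If $|u|$ is empty, let $R$ relate only the initial states, and use the tree of
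Lemma~\ref{lem:live} for every action. Suppose now that $|u|$ is not empty. An
element of $R(\Gamma,j)$ consists of
\begin{itemize}
\item a labelling of each leaf of $\Gamma$ by a position of $u$ ending in the
  state of that leaf, such that the labels form a live subtree $p$;
\item a position $g$ of $v$ ending in $j$, such that $g\in f(x)$ for all
  strategies $x\supseteq p$.
\end{itemize}
The initial element $r$ uses the empty position for both.

Given such data and an action $b$, we build a tree. Let $\pi$ be a procedure for
$x\mapsto f(x)(gb)$, and run it for as long as $p$ decides its questions. Since
$p$ is contained in a strategy, on which $\pi$ halts, there are two cases.
\begin{itemize}
\item The procedure returns $e$. Then $e=f(x)(gb)\neq\bot$ for all
  $x\supseteq p$. We place a $\ret$ with the response $e$, the current labelling
  and the position $gbe$.
\item The procedure asks an undecided question. This question has an unanswered
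  prefix $ha$ with $h\in p$. We copy a leaf labelled $h$ and play $a$ in the new
  copy. If the response $d$ leads to a live state, we label that copy $had$ and
  repeat with $p\cup\{had\}$. If not, we play the tree of Lemma~\ref{lem:live}
  in that copy.
\end{itemize}

Suppose this tree has an infinite branch. The branch gives a strictly increasing
sequence of live subtrees, whose union is contained in a strategy $x$. Each
position added along the branch answers a prefix of a question that $\pi$ asks
on $x$. There are only finitely many such positions in $x$, a contradiction. So
the tree is well-founded and $R$ is a simulation.

During evaluation on $x$, we always have $p\subseteq x$, and each leaf holds the
residual of $x$ at its label. The outputs are therefore those of $f(x)$.
\end{proof}

\section{Countable Approximation}

\subsection{Presentations}

\begin{defi}
A \emph{presented space} is a compactly generated Hausdorff space $X$ together
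with a game $u_X$, a set $S_X\subseteq|u_X|$ of \emph{names}, and a surjection
$\delta:S_X\to X$ that sends probes to probes.
\end{defi}

A \emph{dictionary} on a set $\Lambda$ is a partial injection $\theta$ from
$\Lambda$ to $\N$. A procedure may look it up in both directions: we regard the
set $\Dic(\Lambda)$ of dictionaries as a subset of
$(\N+1)^\Lambda\times(\Lambda+1)^\N$. An increasing sequence of dictionaries
converges to its union.

\begin{defi}\label{def:approx}
A presented space $X$ is \emph{approximable} if there are
\begin{itemize}
\item a set $\Lambda$ and a continuous map $2^\Lambda\times X\to X$, written
  $(M,\xi)\mapsto r_M\xi$ for $M\subseteq\Lambda$, such that $r_\Lambda$ is the
  identity,
\item a sequential map $(\theta,x)\mapsto\enc_\theta\,x$ from
  $\Dic(\Lambda)\times S_X$ to $\N^\N$,
\item a sequential map $(\theta,\gamma)\mapsto\dec_\theta\,\gamma$ into $S_X$,
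  defined on the pairs $(\theta,\enc_\theta\,x)$,
\end{itemize}
such that, for all $\theta$ and $x$,
\begin{equation}\tag{$*$}\label{eq:approx}
  \delta(\dec_\theta\,\enc_\theta\,x)=r_{\dom\theta}\,(\delta x).
\end{equation}
\end{defi}

The simplest example is a discrete set $X=\Lambda$ with a base point. There,
$r_M$ fixes the elements of $M$ and sends the others to the base point. In
general, $r_M$ forgets whatever lies outside $M$, and~\eqref{eq:approx} says
that for countable $M$ the remainder fits in a stream. Approximations of the
identity of this kind are familiar from the density theorem for continuous
functionals~\cite{LN}. Reducing to countably many coordinates is a classical
technique for products, used by Mazur~\cite{Maz} and Noble~\cite{Nob}.

We will use two remarks freely.
\begin{itemize}
\item The set $\Lambda$ can be enlarged, by restricting $M$ and $\theta$ to the
  original set. So any family of approximable spaces has a common $\Lambda$.
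\item The space $\N^\N$ can be replaced by $|t|$ for any game $t$ with countably
  many questions and positions. Numbering the questions and their answers gives
  a sequential injection $|t|\to\N^\N$ whose inverse is sequential on the image.
\end{itemize}

\subsection{From Continuity to Sequentiality}

\begin{lem}\label{lem:key}
Let $X$ be approximable, let $E$ be discrete, and let $\Psi:X\to E$ be
continuous. Then $\Psi\delta:S_X\to E$ is sequential.
\end{lem}
\begin{proof}
Fix procedures $\pi_l$ computing $(\theta,x)\mapsto(\enc_\theta\,x)(l)$, for
$l\in\N$. Our procedure works in rounds $n=0,1,\dots$ and maintains a finite
dictionary $\theta_n$, with $\theta_0$ empty. On input $x$, round $n$ is as
follows.
\begin{enumerate}
\item Run $\pi_0,\dots,\pi_n$ on $(\theta_n,x)$. Let $B_n$ be the set of names
  that agree with $x$ on all the questions put to $x$ so far.
\item If $\Psi\delta$ is constant on $B_n$, return its value.
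\item Otherwise choose $x_n^0,x_n^1\in B_n$ with
  $\Psi\delta x_n^0\neq\Psi\delta x_n^1$. The two maps
  $M\mapsto\Psi(r_M\,\delta x_n^\varepsilon)$ are continuous at $M=\Lambda$. So
  we can choose a finite $s_n\subseteq\Lambda$ such that
  \[
    \Psi(r_M\,\delta x_n^\varepsilon)=\Psi\delta x_n^\varepsilon
    \qquad\text{for all }M\supseteq s_n\text{ and }\varepsilon\in\{0,1\}.
  \]
  Extend $\theta_n$ to a finite dictionary $\theta_{n+1}$ whose domain contains
  $s_n$.
\end{enumerate}
We make all choices depend only on the answers received so far, so this is a
procedure. For $x\in S_X$, each round is finite. Any value returned is correct,
because $x\in B_n$.

Suppose that the procedure does not halt on some $x\in S_X$. Put
$\theta=\bigcup_n\theta_n$ and $M=\dom\theta$. Fix $l$. The run of $\pi_l$ on
$(\theta,x)$ is finite, and $\theta_n$ converges to $\theta$. So for all large
$n$, this run is the run of $\pi_l$ on $(\theta_n,x)$ performed in round $n$.
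Since $x_n^\varepsilon\in B_n$, it is then also the run of $\pi_l$ on
$(\theta,x_n^\varepsilon)$. As $l$ was arbitrary,
\[
  \enc_\theta\,x_n^\varepsilon\ \longrightarrow\ \enc_\theta\,x
  \qquad\text{in }\N^\N,\text{ for }\varepsilon=0,1 .
\]
The map $\dec_\theta$ is continuous and $\delta$ preserves convergent sequences.
By~\eqref{eq:approx}, both sequences $r_M\,\delta x_n^\varepsilon$ therefore
converge to $r_M\,\delta x$. Since $M$ contains every $s_n$, we get, for large
$n$,
\[
  \Psi\delta x_n^0=\Psi(r_M\,\delta x_n^0)=\Psi(r_M\,\delta x)
  =\Psi(r_M\,\delta x_n^1)=\Psi\delta x_n^1 .
\]
This contradicts the choice made in step~(3).
\end{proof}

\begin{cor}\label{cor:key}
Let $K$ be a Stone space, $X$ approximable and $E$ discrete. If
$g:K\times X\to E$ is continuous, then $(k,x)\mapsto g(k,\delta x)$ is
sequential on $K\times S_X$.
\end{cor}
\begin{proof}
The transpose $X\to E^K$ of $g$ is continuous and has a discrete codomain. By
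Lemma~\ref{lem:key}, a procedure determines the function $g(-,\delta x)$ from
$x$. By compactness, this function depends on finitely many coordinates of $k$.
It remains to ask for those.
\end{proof}

\subsection{Winning Strategies, Sums and Products}

We present $k|u|_W$ by taking $|u|_W$ as the set of names and the identity as
$\delta$.

\begin{lem}\label{lem:base}
The space $k|u|_W$ is approximable, for every game $u$ and winning condition
$W$.
\end{lem}
\begin{proof}
For each position $h$ that belongs to some element of $|u|_W$, choose such an
element $o_h$. Let $p$ be a subtree of some $x\in|u|_W$. Define $\bar p$ by
adding to $p$, for each unanswered question $ha$ with $h\in p$, all the
positions of $o_h$ that extend $ha$. Then $\bar p$ is a strategy. Each of its
infinite branches is a branch of $x$ or of some $o_h$, so $\bar p\in|u|_W$.

To find $\bar p(q)$, it is enough to know whether and how $p$ answers the
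successive prefixes of $q$. Either $p$ decides $q$, or we reach an unanswered
$ha$ with $h\in p$, and then $\bar p(q)=o_h(q)$.

Let $\Lambda$ be the set of all questions and positions. For
$M\subseteq\Lambda$, let $x_M$ be the subtree of those positions of $x$ all of
whose nonempty prefixes, questions included, lie in $M$. Put
$r_Mx=\overline{x_M}$, so that $r_\Lambda x=x$. For $h\in x_M$, we have
\[
  had\in x_M\quad\iff\quad ha\in M,\quad x(ha)=d\quad\text{and}\quad had\in M .
\]
Hence $(M,x)\mapsto r_Mx$ is sequential. It therefore sends probes to probes,
and is continuous as a map $2^\Lambda\times k|u|_W\to k|u|_W$.

Put $(\enc_\theta\,x)(n)=\theta(qd)+1$ if $n=\theta(q)$ for a question $q$ and
$qd\in x\cap\dom\theta$. Put $(\enc_\theta\,x)(n)=0$ otherwise. This map is
sequential. For $M=\dom\theta$ and $h\in x_M$, three lookups in $\theta$ and
$\enc_\theta\,x$ tell whether and how $x_M$ answers $ha$. So the equation
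$\dec_\theta\,\enc_\theta\,x=\overline{x_M}$ defines a sequential map $\dec$,
and~\eqref{eq:approx} holds.
\end{proof}

Products and sums of presented spaces are presented by the products and sums of
their games, sets of names and surjections. These surjections preserve probes.
Indeed, a probe of a product is a family of probes, and a probe of a sum splits
its domain into finitely many clopen pieces.

\begin{lem}\label{lem:sumprod}
If the spaces $X_j$ ($j\in J$) are approximable, so are $\prod_jX_j$ and
$\sum_jX_j$.
\end{lem}
\begin{proof}
In each case we may assume that the space is not empty, and we fix a name $o$
for it. Take a common $\Lambda$ that contains $J$.

For the product, let $(r_M\xi)_j$ be $r_M\xi_j$ if $j\in M$, and $\delta o_j$
otherwise. Each component is continuous, because the condition $j\in M$ is
clopen. We encode into $(\N^\N)^\N$. Row $n$ of $\enc_\theta\,x$ is
$\enc_\theta\,x_j$ if $n=\theta(j)$ with $j\in J$, and is zero otherwise. Let
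$(\dec_\theta\,\gamma)_j$ be $\dec_\theta\,\gamma_{\theta(j)}$ if
$j\in\dom\theta$, and $o_j$ otherwise.

For the sum, let $r_M(j,\xi)$ be $(j,r_M\xi)$ if $j\in M$, and $\delta o$
otherwise. This is continuous on each $2^\Lambda\times X_j$. We encode into
$\N\times\N^\N$. Let $\enc_\theta(j,x)$ be $(\theta(j)+1,\enc_\theta\,x)$ if
$j\in\dom\theta$, and $(0,0)$ otherwise. Put
$\dec_\theta(\theta(j)+1,\gamma)=(j,\dec_\theta\,\gamma)$ and
$\dec_\theta(0,0)=o$.

In both cases $\enc$ and $\dec$ are sequential by Lemma~\ref{lem:seq},
and~\eqref{eq:approx} follows from the same equation for the $X_j$.
\end{proof}

\section{Continuous Functions of All Orders}

\subsection{Admissible Presentations}

The following lifting property is modelled on the admissible representations of
computable analysis~\cite{Sch}.

\begin{defi}
A presented space $X$ is \emph{admissible} if it is approximable and has this
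property: for every Stone space $K$, approximable $Z$ and continuous
$f:K\times Z\to X$, there is a sequential \emph{lifting}
$F:K\times S_Z\to S_X$ such that $\delta F(k,z)=f(k,\delta z)$.
\end{defi}

Taking $Z$ to be a point, we see that every probe of an admissible space $X$ is
the image of a probe of $S_X$.

\begin{lem}\label{lem:adm}
Each $k|u|_W$ is admissible. Products and sums of admissible spaces are
admissible.
\end{lem}
\begin{proof}
Approximability is given by Lemmas~\ref{lem:base} and~\ref{lem:sumprod}. To lift
a map $f$ into $k|u|_W$, apply Corollary~\ref{cor:key} to $f(-)(q)$ for each
question $q$. Maps into a product are lifted componentwise.

Let $f$ be a map into $\sum_jX_j$. By Corollary~\ref{cor:key}, the index of the
summand containing $f(k,\delta z)$ is a sequential function of $(k,z)$. For each
index $j$ that occurs, extend the restriction of $f$ to the clopen set
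$f^{-1}(X_j)$ by a constant, and lift the resulting map $K\times Z\to X_j$. Then
combine these liftings by cases.
\end{proof}

\subsection{Function Spaces}

A transducer $\phi\in|u_X\Rightarrow u_Y|$ \emph{represents} a function
$f:X\to Y$ if, for every $x\in S_X$, the strategy $\phi\cdot x$ is defined, lies
in $S_Y$, and satisfies $\delta(\phi\cdot x)=f(\delta x)$. Let $S$ be the set of
transducers that represent some function. That function is unique, and we denote
it by $\delta\phi$.

\begin{prop}\label{prop:exp}
If $X$ and $Y$ are admissible, the represented functions $X\to Y$ are exactly
the continuous ones. Moreover $(u_X\Rightarrow u_Y,S,\delta)$ is an admissible
presentation of $Y^X$.
\end{prop}
\begin{proof}
\emph{Continuity.} Let $P:K\to S$ be a probe, and define $g:K\times X\to Y$ by
$g(k,\xi)=(\delta P(k))(\xi)$. Let $(P_1,P_2):L\to K\times X$ be a probe. Since
$X$ is admissible, $P_2=\delta P_2'$ for a probe $P_2'$ of $S_X$. For $l\in L$,
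\[
  g(P_1l,P_2l)=\delta\big(P(P_1l)\cdot P_2'l\big).
\]
This is a probe of $Y$, because application is continuous
(Lemmas~\ref{lem:smn} and~\ref{lem:seq}). Hence $g$ is continuous. When $K$ is a
point, this says that represented functions are continuous. In general, it says
that $\delta P$ is a probe of $Y^X$.

\emph{Lifting.} Let $f:K\times Z\to Y^X$ be continuous, with $Z$ approximable.
The space $Z\times X$ is approximable by Lemma~\ref{lem:sumprod}. Since $Y$ is
admissible, the transpose $K\times(Z\times X)\to Y$ of $f$ has a sequential
lifting $F:K\times S_Z\times S_X\to S_Y$. By Lemma~\ref{lem:smn}, the transducer
$\widehat F(k,z)$ represents $f(k,\delta z)$, so $\widehat F$ is a sequential
lifting of $f$. When $K$ and $Z$ are points, this says that every continuous
function is represented. In particular, we do have a presentation of $Y^X$.

\emph{Approximation.} Take a common $\Lambda$ for $X$ and $Y$, and put
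\[
  r_Mf=r^Y_M\circ f\circ r^X_M .
\]
This is continuous in $(M,f)$ by cartesian closure, and $r_\Lambda$ is the
identity. Let $t$ be the game whose space of strategies is $\N^\N$. The game
$t\Rightarrow t$ has countably many questions and positions, so we may encode
into $|t\Rightarrow t|$.

For $\phi\in S$ and $\gamma\in\enc^X_\theta(S_X)$, put
\[
  G(\theta,\phi,\gamma)=\enc^Y_\theta(\phi\cdot\dec^X_\theta\,\gamma).
\]
This map is sequential, and we define
$\enc_\theta\,\phi=\widehat G(\theta,\phi)$. For $\psi\in\enc_\theta(S)$ and
$x\in S_X$, put
\[
  H(\theta,\psi,x)=\dec^Y_\theta(\psi\cdot\enc^X_\theta\,x).
\]
This is defined, since $\psi\cdot\enc^X_\theta\,x$ is a value of
$G(\theta,-,-)$ and so lies in $\enc^Y_\theta(S_Y)$. It is sequential, and we
define $\dec_\theta\,\psi=\widehat H(\theta,\psi)$. Both $\enc$ and $\dec$ are
sequential by Lemma~\ref{lem:smn}. Finally,
\[
  (\dec_\theta\,\enc_\theta\,\phi)\cdot x
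  =\dec^Y_\theta\,\enc^Y_\theta\big(\phi\cdot\dec^X_\theta\,\enc^X_\theta\,x\big).
\]
By~\eqref{eq:approx} for $X$ and $Y$, the right-hand side is a name of
$r^Y_M\big((\delta\phi)(r^X_M\,\delta x)\big)$, where $M=\dom\theta$. So
$\dec_\theta\,\enc_\theta\,\phi$ lies in $S$ and represents $r_M(\delta\phi)$.
This is~\eqref{eq:approx} for $Y^X$.
\end{proof}

\subsection{The Representation Theorems}

Consider the well-founded type expressions
\[
  \sigma\ ::=\ (u,W)\ \Big|\ \prod_{j\in J}\sigma_j\ \Big|\ \sum_{j\in J}\sigma_j
  \ \Big|\ \sigma\to\tau ,
\]
where $u$ is any game, $W$ any winning condition and $J$ any set. They have two
interpretations.
\begin{itemize}
\item The space $\C_\sigma$ of \emph{continuous functionals} is $k|u|_W$ at a
  base type. At the other types it is the product, sum or exponential of
  compactly generated spaces.
\item The set $\mathcal R_\sigma$ of \emph{represented functionals} is defined
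  without topology, together with a game $u_\sigma$ and a surjection from a set
  of names $S_\sigma\subseteq|u_\sigma|$. At a base type, this is the identity
  of $|u|_W$. Products and sums are taken componentwise. The set
  $\mathcal R_{\sigma\to\tau}$ consists of the functions
  $\mathcal R_\sigma\to\mathcal R_\tau$ represented by a transducer in
  $|u_\sigma\Rightarrow u_\tau|$, and those transducers are their names.
\end{itemize}

\begin{thm}\label{thm:main}
For every type $\sigma$, the set $\mathcal R_\sigma$ is the underlying set of
$\C_\sigma$, and the probes of $\C_\sigma$ are exactly the images of the probes
of $S_\sigma$. In particular, a function $\C_\sigma\to\C_\tau$ is continuous if
and only if it is represented by a transducer.
\end{thm}
\begin{proof}
By induction on $\sigma$, the two sets coincide and the names form an admissible
presentation of $\C_\sigma$. The cases are Lemma~\ref{lem:adm} and
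Proposition~\ref{prop:exp}.
\end{proof}

At first order, compactly generated spaces disappear from the statement.

\begin{thm}\label{thm:first}
Let $u$ and $v$ be arbitrary games.
\begin{enumerate}
\item For any winning conditions $W$ and $W'$, a function $f:|u|_W\to|v|_{W'}$
  is continuous for the natural topologies if and only if it is represented by a
  transducer.
\item A function $f:|u|\to|v|$ is continuous for the natural topologies if and
  only if $f=\eval_R\,r$ for some backtracking simulation $R$ and some $r$.
\end{enumerate}
\end{thm}
\begin{proof}
A continuous $f$ sends probes to probes, so it is continuous from $k|u|_W$ to
$k|v|_{W'}$. By Theorem~\ref{thm:main} it is represented by a transducer, and by
Lemma~\ref{lem:smn} it is sequential. In case~(2), Proposition~\ref{prop:wf}
then gives $R$ and $r$. Both converses follow from Lemmas~\ref{lem:smn}
and~\ref{lem:seq}.
\end{proof}

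\section{The Limits of Completeness}\label{sec:limits}

\subsection{Subspaces and Choice}

The winning conditions in Theorem~\ref{thm:first} are arbitrary, but they
constrain each branch separately. They cannot be replaced by arbitrary
subspaces, or even by closed ones. The sets used below are due to A.~H.
Stone~\cite{Sto}.

\begin{prop}\label{prop:closed}
For $J$ uncountable, there are a closed set $F\subseteq\N^J$ and a continuous
function $F\to2$ that is not sequential.
\end{prop}
\begin{proof}
For $\varepsilon\in\{0,1\}$, let $F_\varepsilon$ be the set of $x\in\N^J$ that
take no value other than $\varepsilon$ twice. These sets are closed. They are
disjoint, since a common point would be an injection $J\to\N$. So the function
on $F=F_0\cup F_1$ that takes the value $\varepsilon$ on $F_\varepsilon$ is
continuous.

Given a procedure, answer each new question by a fresh number greater than $1$,
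and each repeated question as before. This defines a partial injection from $J$
to $\N$. Extending it by $0$ gives a point of $F_0$, and extending it by $1$
gives a point of $F_1$. The procedure has the same run on both.
\end{proof}

Nor can the classical principles be removed from
Theorem~\ref{thm:first}(2). The obstruction already appears for empty spaces.

\begin{prop}
Over ZF, Theorem~\ref{thm:first}(2) is equivalent to the axiom of choice. In
type theory, the statement that every continuous function $|u|\to|v|$ comes from
a backtracking simulation implies $\neg\neg P\to P$ for all $P:\Set$.
\end{prop}
\begin{proof}
Let $v$ have one action and no response. If $|u|$ is empty, the function
$|u|\to|v|$ is vacuously continuous. A simulation for it provides a well-founded
tree over $\bang w$ with no $\ret$ leaf, where $w$ is the container of $u$.

In ZF, suppose that nonempty sets $D_a$ have an empty product, and let $u$ be
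the game for this product. Every action of $\bang w$ has a response. By
induction, every well-founded tree then has a $\ret$ leaf, a contradiction.

In type theory, let $u$ have one state, the type $P$ of actions, and no
responses. From $\neg\neg P$ we get that $|u|$ is empty. Every action of
$\bang w$ either copies a component, and so has a response, or contains an
element of $P$. Recursion on the tree thus gives an element of $P$.
\end{proof}

\subsection{Moduli}\label{sub:moduli}

A form of completeness is nevertheless provable in type theory, with no axiom.
Suppose that the actions and responses of $u$ have decidable equality, and that
each action comes with a default response. Every finite subtree $p$ then has a
completion $\bar p\in|u|$ by default responses.

A \emph{modulus} for $g:|u|\to E$ is a function $m$ from $|u|$ to finite lists
of questions such that $g\,x\equiv g\,y$ whenever $x$ and $y$ agree on $m\,x$.
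In this subsection procedures are total functions, and halting means that a
number of steps is given.

For the Baire space, the next theorem is known~\cite{Koh}; see~\cite{Zoo} for a
comparison of such notions in type theory. Here the questions need not be
enumerable. The counting in the proof is that of~\cite{BI,vO}.

\begin{thm}
Under these hypotheses, $g:|u|\to E$ is sequential if and only if it has a
modulus that itself has a modulus.
\end{thm}
\begin{proof}
If $g$ is sequential, the list of questions asked on $x$ is a modulus both for
$g$ and for itself.

Conversely, let $m$ be a modulus for $g$, and let $m'$ be a modulus for $m$.
Write $\ell\,y$ for the concatenation of $m\,y$ and $m'y$. For a list $L$, let
$y\restrict L$ be the finite subtree of $y$ made of the empty position and the
positions $qd\in y$ such that $q$ is a prefix of a member of $L$. It decides
every member of $L$.

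On input $x$, the procedure starts with the subtree $p_0$ containing only the
empty position. In round $n$ it puts $y_n=\overline{p_n}$, asks for
$x\restrict\ell\,y_n$, and sets $p_{n+1}=p_n\cup(x\restrict\ell\,y_n)$. If $x$
and $y_n$ agree on $m\,y_n$, it returns $g\,y_n$, which is then equal to $g\,x$.
(On inconsistent answers it returns $g\,y_0$.)

To see that it halts, put $c=x\restrict\ell\,x$. Since $c$ is finite, there is
an $n<|c|$ such that $c\cap p_{n+1}=c\cap p_n$. We claim that the union of $c$
and $c'=y_n\restrict\ell\,y_n$ is a subtree. Indeed, let $qd\in c$ and
$qd'\in c'$. Then $q$ is a prefix of a member of $\ell\,y_n$, so
$qd\in c\cap p_{n+1}\subseteq p_n\subseteq y_n$. Hence $d\equiv d'$.

The completion $z$ of $c\cup c'$ agrees with $x$ on $m'x$ and with $y_n$ on
$m'y_n$. So $m\,x\equiv m\,z\equiv m\,y_n$. It follows that
$x\restrict m\,y_n\subseteq c\cap p_{n+1}\subseteq y_n$, and the procedure halts
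in round $n$ at the latest.
\end{proof}

\section*{Concluding Remarks}

\subsection*{Well-Foundedness at Higher Types}
Theorem~\ref{thm:first}(2) gives well-founded simulations, whereas
Theorem~\ref{thm:main} gives transducers that are only required to respond on
names. This difference cannot be removed for our names. Consider the functional
$f\mapsto f(0)$ on $\N\to2$. Both constant functions have names that copy $n$
times before giving an output, and these names converge to the transducer that
copies forever. So the functional has no continuous extension to all
transducers.

\subsection*{Other Notions of Continuity}
At finite types over $\N$, the spaces $\C_\sigma$ are the Kleene--Kreisel
functionals, and several other cartesian closed categories give the same
hierarchy~\cite{ELS,LN}. Over uncountable games, we have compared transducers
with compactly generated spaces only. We do not know whether filter spaces give
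the same functionals there.

\subsection*{Formalization}
None of the proofs above has been checked by a proof assistant. The definitions
of evaluation and composition contain no identity type. As in~\cite{Hyv}, that
type does serve as the relation underlying the simulation for the identity
function. The proof of Theorem~\ref{thm:comp} compares the results of runs and
never the trees themselves, which is why it needs no function extensionality.

\end{document}
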